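\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\edf}{edf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\muh}{\hat{\mu}}
\newcommand{\eps}{\varepsilon}

\title{When Is Excess Optimism Nonnegative? Sufficient Conditions and
Counterexamples from Ridge Regression and the Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuning parameter is often chosen by minimizing Stein's unbiased risk estimate,
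and the minimized value is then expected to understate the risk of the chosen
fit. Tibshirani and Rosset called this bias excess optimism and asked whether it
is always nonnegative. We show that it is not, even for the lasso tuned over its
entire path. There are designs with $p$ covariates for which the excess optimism
is at most $-c\sqrt p$, so that the tuned lasso beats every fixed value of the
penalty by an unbounded amount. When the signal is of polynomial size, this order
is the most negative possible up to a factor $\sqrt{\log p}$. The reversal is caused by a
variable that leaves the model as the penalty is relaxed. We also prove that the
expected sign is guaranteed in two settings: (a) any family of commuting
symmetric shrinkage smoothers, including ridge regression and smoothing splines,
and (b) the lasso under the positive cone condition, which prevents variables
from leaving.
\end{abstract}

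\section{Introduction}
\label{sec:intro}

Let $y=\mu+Z$, where $\mu\in\R^n$ is unknown and $Z\sim\mathcal N(0,I_n)$; the
noise variance is taken as known and is scaled to one. We are given a family of
estimators $\muh_s(y)$, indexed by a tuning parameter $s$, with risks
$R_s=\E\|\muh_s-\mu\|^2$. If $\muh_s$ is Lipschitz in $y$ and has divergence
$d_s(y)$, then
\begin{equation}\label{eq:sure}
  C_s(y)=\|y-\muh_s(y)\|^2+2d_s(y)-n
\end{equation}
has expectation $R_s$ \citep{Stein1981}. This is Stein's unbiased risk estimate
(SURE), which for linear regression is the $C_p$ of \citet{Mallows1973}. A
standard way to tune is to use a minimizer $\hat s(y)$ of \eqref{eq:sure}.

Although each $C_s$ is unbiased for the risk of $\muh_s$, the minimum
$C_{\hat s}$ is not unbiased for the risk of $\muh_{\hat s}$.
\citet{TR2019} named the difference \emph{excess optimism}. Selection seems bound
to favor candidates whose risk happens to be underestimated, so the excess
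optimism should be nonnegative. They proved this for uniform shrinkage, subset
regression and soft thresholding, by three different arguments. They left the
general question open (Section~1.5 of arXiv:1612.09415), reporting no theoretical or
empirical evidence of a negative value. They also noted that a negative value
would make the tuned estimator better than the oracle that uses the best fixed
$s$.

Other work on tuning by SURE concerns the size of its error. This includes the
oracle inequalities of \citet{Li1986}, \citet{Kneip1994} and \citet{DJ1995}, and
the bounds of \citet{CAD2021} for linear estimators, of \citet{BZ2021} for finite
families of Lipschitz estimators and of \citet{Barnhard2026} for parametric
families. \citet{MM2021} prove uniform consistency for the lasso with Gaussian
designs. These results do not determine the sign. We know of no earlier example
of negative excess optimism, and of no proof of nonnegativity for ridge
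regression or for the lasso with correlated covariates.

Our starting point is the observation of \citet{KR2014} that relaxing a penalty
can \emph{reduce} the degrees of freedom. In their lasso example, a covariate
enters the model with the wrong sign, as a substitute for others, and leaves
when the penalty becomes small. They compare fixed values of the tuning
parameter. We show that the same mechanism governs the sign of the bias when the
value is selected from the data. If the design does not allow variables to leave, in the sense
of the positive cone condition, then the excess optimism of the lasso is
nonnegative. With a single departing variable it can be negative and of order
$\sqrt p$. This answers the question of Tibshirani and Rosset in the negative,
for the lasso with its usual risk estimate and no restriction on the penalty.

Section~\ref{sec:concepts} defines excess optimism and gives a two-dimensional
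counterexample. Section~\ref{sec:sufficient} presents the sufficient conditions.
Section~\ref{sec:examples} contains the lasso counterexample and a bound showing
that its order is nearly extremal, and Section~\ref{sec:conclusion} discusses the
results. Proofs are in the Appendix.

\section{Tuning and excess optimism}
\label{sec:concepts}

\subsection{Excess degrees of freedom}

The degrees of freedom of an estimator $\muh$ are
$\sum_i\operatorname{cov}(\muh_i,y_i)=\E(Z^T\muh)$ \citep{Efron2004}. For fixed
$s$, Stein's identity says that they equal $\E d_s$. We assume throughout that
\eqref{eq:sure} attains its minimum, and $\hat s$ denotes any measurable choice
of minimizer.

\begin{definition}[\citealp{TR2019}]
The \emph{excess degrees of freedom} of the tuned estimator are
\[
  \edf=\E\bigl(Z^T\muh_{\hat s}-d_{\hat s}\bigr),
\]
and its \emph{excess optimism} is $2\edf$.
\end{definition}

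Write $R^*=\inf_sR_s$ for the oracle risk. Expanding the square in
\eqref{eq:sure}, and using $\E\min_sC_s\le R^*$, gives
\begin{equation}\label{eq:oracle}
  \E\|\muh_{\hat s}-\mu\|^2=\E C_{\hat s}+2\edf\le R^*+2\edf .
\end{equation}

The tuned estimator jumps when the selection switches between two candidates,
and these jumps contribute to $\edf$
\citep{Tibshirani2015,MH2018,TR2019}. The following lemma says that $\edf\ge0$
if each jump points in the direction in which the new candidate is favored.

\begin{lemma}\label{lem:pair}
Let $\muh_0,\dots,\muh_K$ be Lipschitz maps, each with almost everywhere constant
divergence, and suppose that the minimizer of $C_k$ is almost surely unique. If
\begin{equation}\label{eq:pair}
  (\nabla C_k-\nabla C_l)^T(\muh_l-\muh_k)\ge0
\end{equation}
almost everywhere, for all $k$ and $l$, then $\edf\ge0$ for every $\mu$.
\end{lemma}

The proof is in Appendix~\ref{apdx:pair}. There is no general reason for
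\eqref{eq:pair} to hold, and it can fail for very simple estimators.

\begin{example}[two linear smoothers]\label{ex:toy}
Let the candidates be $Sy$ and $Ly$, where $S$ and $L$ are symmetric, have
eigenvalues in $[0,1]$, and satisfy
\begin{equation}\label{eq:rankone}
  (I-S)^2-(I-L)^2=bb^T,\qquad b\ne0 .
\end{equation}
The square root is operator monotone, so $D=L-S$ is positive semidefinite and
nonzero. Thus $L$ has more degrees of freedom than $S$ and never has larger
training error. Put $v=b/\|b\|$ and $t=(2\tr D)^{1/2}/\|b\|$. SURE selects $L$
when $|v^Ty|>t$, so
\[
  \edf=\E\bigl[\one\{|v^Ty|>t\}\,(Z^TDy-\tr D)\bigr].
\]
The directions orthogonal to $v$ contribute zero, by Stein's identity given
$v^Ty$. Integration by parts in the direction $v$ leaves two boundary terms. With
$\phi$ the standard normal density and $\zeta=v^T\mu$, the result is
\begin{equation}\label{eq:toy}
  \edf=t\,v^TDv\,\{\phi(t-\zeta)+\phi(t+\zeta)\}
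  +v^TD(\mu-\zeta v)\,\{\phi(t-\zeta)-\phi(t+\zeta)\}.
\end{equation}
If $v$ is not an eigenvector of $D$, we can fix $\zeta>0$ and make the second
term any real number. For instance, \eqref{eq:rankone} holds for
\[
  S=\begin{pmatrix}0.3&0\\0&0.9\end{pmatrix},\qquad
  L=\begin{pmatrix}0.51&-0.07\\-0.07&0.99\end{pmatrix},\qquad
  b=\frac1{\sqrt{200}}\begin{pmatrix}7\\-1\end{pmatrix}.
\]
Here $t=\sqrt{2.4}$, and at $\mu=tv+h(1,7)^T/\sqrt{50}$ we get
$\edf\approx0.142-0.020h$, which tends to $-\infty$ with $h$. Both smoothers have
the form $(I+K)^{-1}$, so this is a choice between two generalized ridge
regressions with ordered penalty matrices. Placing a large mean on a
discontinuity is also how \citet{JFH2015} obtain unbounded degrees of freedom.
\end{example}

\subsection{The lasso path}
\label{subsec:lasso}

Let $X$ have linearly independent columns $x_1,\dots,x_p$. For $\lambda\ge0$ the
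lasso \citep{Tibshirani1996} fit is $\muh_\lambda=X\hat\beta(\lambda)$, where
$\hat\beta(\lambda)$ minimizes $\frac12\|y-X\beta\|^2+\lambda\|\beta\|_1$. We use
the following standard facts \citep{EHJT2004,ZHT2007,TT2012}.

The solution is unique, continuous in $(y,\lambda)$, and piecewise linear in
$\lambda$ with finitely many pieces. The residual $r_\lambda=y-\muh_\lambda$ is
the projection of $y$ on $\{u:\|X^Tu\|_\infty\le\lambda\}$. Hence both $r_\lambda$
and $\muh_\lambda$ are $1$-Lipschitz in $y$. The solution is characterized by
\begin{equation}\label{eq:kkt}
  |x_j^Tr_\lambda|\le\lambda\ \text{ for all }j,\qquad
  x_j^Tr_\lambda=\lambda\operatorname{sign}\hat\beta_j\ \text{ if }\hat\beta_j\ne0 .
\end{equation}
Let $A$ be the active set $\{j:\hat\beta_j\neq0\}$, $\xi$ its vector of signs, $P_A$ the
orthogonal projection on the span of $X_A$, and $w_{A,\xi}=X_A(X_A^TX_A)^{-1}\xi$. Then
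\begin{equation}\label{eq:piece}
  r_\lambda=(I-P_A)y+\lambda w_{A,\xi},\qquad
  \|r_\lambda\|^2=\|(I-P_A)y\|^2+\lambda^2\|w_{A,\xi}\|^2 .
\end{equation}
In particular the training error is nondecreasing in $\lambda$. For each
$\lambda$ the divergence equals $|A|$ almost everywhere, and we take
$d_\lambda=|A|$ in \eqref{eq:sure}, as is customary. The criterion is lower
semicontinuous in $\lambda$ and eventually constant, so it attains its minimum on
$[0,\infty)$. By the \emph{tuned lasso} we mean the fit at such a minimizer
$\hat\lambda$.

\section{Sufficient Conditions}
\label{sec:sufficient}

We give two conditions under which the excess optimism has the expected sign at
every $\mu$. The first concerns linear smoothers, and allows the tuning parameter
to range over an arbitrary set.

\begin{theorem}\label{thm:commute}
Let $\muh_s=S_sy$, where the matrices $S_s$ are symmetric, commute with one
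another and have eigenvalues in $[0,1]$. Then $\edf\ge0$ for every $\mu$.
\end{theorem}

The proof is in Appendix~\ref{apdx:commute}.

\begin{example}[ridge regression]
The ridge smoothers $X(X^TX+\lambda I)^{-1}X^T$ are all diagonal in a basis of left
singular vectors of $X$. The smoothers $(I+\lambda K)^{-1}$, with $K$ positive
semidefinite, are diagonal in an eigenbasis of $K$; smoothing splines have this
form. Theorem~\ref{thm:commute} applies to both families, whether $\lambda$ is
tuned over a grid or over a continuum. It also covers principal components
regression.
\end{example}

\begin{example}[the role of commutativity]
Among pairs satisfying \eqref{eq:rankone}, commutativity is necessary as well as
sufficient. Suppose that $\edf$ is bounded below as a function of $\mu$. By
\eqref{eq:toy}, $v$ is an eigenvector of $D$, so $D$ commutes with $bb^T$. Put
$M=2I-S-L$. Then $MD+DM=2bb^T$, and it follows that $D^2M=MD^2$. Since $D$ is positive
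semidefinite, it is a polynomial in $D^2$ and so commutes with $M$. Hence $S$ and $L$ commute. Such a
pair therefore has either $\edf\ge0$ for all $\mu$, or $\inf_\mu\edf=-\infty$.
\end{example}

Our second condition concerns the lasso. We say that $X$ satisfies the
\emph{positive cone condition} if
\begin{equation}\label{eq:pc}
  |x_j^Tw_{A,\xi}|<1\qquad\text{for all }A,\ \xi\in\{-1,1\}^A\text{ and }j\notin A .
\end{equation}
This is an equivalent form of a condition of \citet{EHJT2004}; see
\eqref{eq:schur} below. It ensures that no variable leaves the model as $\lambda$
decreases.

\begin{theorem}\label{thm:pc}
If $X$ has full column rank and satisfies \eqref{eq:pc}, then the tuned lasso has
$\edf\ge0$ for every $\mu$.
\end{theorem}

The proof is in Appendix~\ref{apdx:pc}. The case $X=I$ is the result of
\citet{TR2019} on soft thresholding.

\begin{example}[equicorrelated covariates]
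Let the columns have unit length and common inner product $\varrho\in[0,1)$. If
$|A|=k$, then
$|x_j^Tw_{A,\xi}|=\varrho|\sum_i\xi_i|/\{1+(k-1)\varrho\}<1$. So
Theorem~\ref{thm:pc} holds for every $p$, however strong the correlation.
\end{example}

\section{Counterexamples}
\label{sec:examples}

Example~\ref{ex:toy} uses two specially chosen candidates, and both have a large
risk when $\edf$ is very negative. Our main result is that the reversal also
occurs for the lasso in a correctly specified linear model, with the whole path
available.

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ such that, for every sufficiently large $p$, there
are an invertible $p\times p$ design $X$ and a mean $\mu=X\beta$, with
$\|\mu\|^2\le Cp$, for which the tuned lasso satisfies
\[
  \edf\le-c\sqrt p
  \qquad\text{and}\qquad
  \E\|\muh_{\hat\lambda}-\mu\|^2\le\inf_{\lambda\ge0}R_\lambda-2c\sqrt p .
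\]
Only three coefficients of $\beta$ are nonzero, and each of the other $p-3$
columns is orthogonal to all remaining columns.
\end{theorem}

The second inequality follows from the first and \eqref{eq:oracle}. We describe
the construction here and prove the theorem in Appendix~\ref{apdx:main}.

\begin{example}[lasso counterexample]\label{ex:lasso}
The three signal variables are arranged so that one of them leaves the model, as
in the example of \citet{KR2014}. Let $a_1=(4/5,3/5)$ and $a_2=(1,0)$, which are unit
vectors with $a_1^Ta_2=4/5$. For small $\eps>0$, let $X_0$ be the $3\times3$
matrix with columns
\begin{equation}\label{eq:block}
  x_0=(\eps^{-1},0,0),\qquad
  x_1=(\eps^{-1}+4,\ \eps a_1),\qquad
  x_2=(\eps^{-1}-5,\ \eps a_2),
\end{equation}
and let $\mu_0=(\eps^{-4},87,-221)$. Write $f(\lambda)$ and $r(\lambda)$ for the
lasso fit and residual with design $X_0$ and noiseless response $\mu_0$. For
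$67\eps\le\lambda\le\eps^{-1}$ we have $r(\lambda)=(\eps\lambda,u(\lambda))$, where
$u(\lambda)=(87,-221)-\gamma_1a_1-\gamma_2a_2$ and
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
  \text{piece}&\text{range of }\lambda&\gamma_1&\gamma_2&\|u(\lambda)\|^2\\\hline
  \mathrm{I}&[\frac{687}{41},\,\eps^{-1}]&4\lambda-63&0&52441+16\lambda^2\\
  \mathrm{II}&[\frac{663}{40},\,\frac{687}{41}]&\frac59(40\lambda-663)&\frac59(687-41\lambda)&\frac{1825}9\lambda^2\\
  \mathrm{III}&[67\eps,\,\frac{663}{40}]&0&87-5\lambda&48841+25\lambda^2
\end{array}
\end{equation}
The coefficients of $x_1$ and $x_2$ are $\gamma_1/\eps$ and $\gamma_2/\eps$, and
$x_0$ is active throughout. As $\lambda$ decreases, the active set passes from
$\{0,1\}$ through $\{0,1,2\}$ to $\{0,2\}$. The true coefficient of $x_1$ is
negative, so on piece~I this variable has the wrong sign.

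We now multiply the signal by $\sqrt N$ and add two groups of orthogonal null
variables:
\begin{equation}\label{eq:design}
  X=\diag\bigl(N^{-1/2}X_0,\ \kappa_1^{-1}I_{m_1},\ \kappa_2^{-1}I_{m_2}\bigr),
  \qquad \mu=(\sqrt N\mu_0,0,0),\qquad m_g=\alpha_gN+O(1).
\end{equation}
The lasso applies soft thresholding at level $\kappa_g\lambda$ to group $g$. We take
\begin{equation}\label{eq:param}
  \kappa_1=\eps,\qquad\alpha_1=\frac{\nu}{2\phi(0)\eps},\qquad
  \kappa_2=\eps^{-1/2},\qquad\alpha_2=50000,
\end{equation}
with $\nu$ close to $400$. The second group only serves to rule out very small
$\lambda$. The first adds approximately $-800\lambda$, plus a constant, to the
risk divided by $N$. By \eqref{eq:table}, the risk then has two minima of equal
height, near $\lambda_1=25$ in piece~I and near $\lambda_2=16$ in piece~III.

The noise decides between the two minima. We show that the resulting $\edf$ has
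order $\sqrt N$, and that for small $\eps$ its sign is that of
\begin{equation}\label{eq:sign}
  \underbrace{(87a_2+63a_1)^T(7a_2-37a_1)}_{-3944.4}
  +\underbrace{400\,(25-16)}_{3600}=-344.4 .
\end{equation}
The second term is the ordinary selection bias due to the null variables. The
first is, up to a positive factor, the left side of \eqref{eq:pair} for the signal
block. It is negative because the term $-37a_1$, which records the departure of
$x_1$, opposes the direction in which the data favor $\lambda_2$.
\end{example}

The next result limits how far any tuning rule can improve on the oracle, and
hence how negative the excess optimism can be.

\begin{proposition}\label{prop:bound}
Let $X$ have full column rank, and put $J=\lceil\|\mu\|^2+p\rceil$. For the lasso,
\[
  \E\inf_{\lambda\ge0}\|\muh_\lambda-\mu\|^2\ge R^*-2\sqrt{R^*}\,\bigl(2+\sqrt{2\log J}\bigr),
  \qquad
  \edf\ge-\sqrt{R^*}\,\bigl(2+\sqrt{2\log J}\bigr).
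\]
\end{proposition}

The proof is in Appendix~\ref{apdx:bound}. If $\mu=X\beta$, then $R^*\le R_0=p$.
So if $\|\mu\|$ is bounded by a power of $p$, then
$\edf\ge-O(\sqrt{p\log p})$, and both conclusions of Theorem~\ref{thm:main} are
optimal up to a factor $\sqrt{\log p}$.

\section{Discussion}
\label{sec:conclusion}

The minimum of several unbiased risk estimates is, on average, at most the
smallest of their risks. This does not make it an underestimate of the risk of
the selected fit, because the selection also carries information about the
realized losses. Our results show that the selected fit can be better than SURE
reports. For ridge regression, smoothing splines and the lasso under the positive
cone condition, this cannot happen on average, and the minimized SURE is
biased downward, if at all. In general, a correction for excess optimism should
not be constrained to be positive.

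Relaxing a constraint is known to have unexpected effects on the degrees of freedom
\citep{KR2014} and on the risk \citep{AlGhattas2026} of a fixed estimator. The
present reversal is a property of the selection rule, and it is distinct from
both. In Example~\ref{ex:toy} the degrees of freedom and the training errors are
ordered in the usual way, and yet the excess optimism is negative. For the lasso
the phenomena are linked: by Theorem~\ref{thm:pc}, a counterexample must violate the
condition that keeps the model size monotone.

Theorem~\ref{thm:main} is an existence result. Its constant is small, its
dimension is large and its columns have unequal lengths, so it does not suggest
that negative values are common. We have not determined the smallest number of
covariates for which the tuned lasso can have negative excess optimism, or
whether this can occur with standardized columns or at $\mu=0$.

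\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:pair}}
\label{apdx:pair}

\begin{proof}
We smooth the selection by exponential weights, a device used with SURE by
\citet{LB2006}. For $t>0$ put $\pi_k=e^{-tC_k}/\sum_le^{-tC_l}$. Since the $d_k$
are constants, the $C_k$ are locally Lipschitz with gradients of linear growth,
and
\[
  \nabla\pi_k=-t\pi_k\sum_l\pi_l(\nabla C_k-\nabla C_l).
\]
Apply Stein's identity to $\sum_k\pi_k\muh_k$ and symmetrize in $k$ and $l$:
\[
  \E\sum_k\pi_k(Z^T\muh_k-d_k)=\E\sum_k\nabla\pi_k^T\muh_k
  =\frac t2\,\E\sum_{k,l}\pi_k\pi_l(\nabla C_k-\nabla C_l)^T(\muh_l-\muh_k)\ge0 .
\]
As $t\to\infty$, the left side tends to $\edf$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:commute}}
\label{apdx:commute}

\begin{proof}
After an orthogonal change of basis, $S_s=\diag\{a_i(s)\}$ for all $s$, and
\[
  C_s=\sum_i\bigl[\{1-a_i(s)\}^2y_i^2+2a_i(s)\bigr]-n .
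\]
Fix $i$ and all coordinates of $y$ other than $y_i$. Let $s$ and $s'$ be selected
at $y_i=z$ and $y_i=z'$ respectively, where $|z|<|z'|$. Adding the two inequalities that express
optimality gives
\[
  (z'^2-z^2)\bigl[\{1-a_i(s')\}^2-\{1-a_i(s)\}^2\bigr]\le0 .
\]
Since $a_i\le1$, it follows that $a_i(s')\ge a_i(s)$. So the selected value of
$a_i$, which we write as $a(z)$, is bounded, nondecreasing for $z>0$ and
nonincreasing for $z<0$. The conditional contribution of coordinate $i$ to $\edf$
is
\[
  \int\{(z-\mu_i)z-1\}\,a(z)\,\phi(z-\mu_i)\,dz
  =-\int a(z)\,\frac{d}{dz}\{z\phi(z-\mu_i)\}\,dz
  =\int z\,\phi(z-\mu_i)\,da(z).
\]
The last integral is nonnegative, because $z$ and $da(z)$ have the same sign.
Averaging over the other coordinates and summing over $i$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pc}}
\label{apdx:pc}

\begin{proof}
We reduce the path to a finite family and apply Lemma~\ref{lem:pair}. The
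reduction follows \citet{EHJT2004} and \citet{ZHT2007}, and we include it for
completeness.

\emph{Step 1: entry times.} For $j\in A$, let $A'=A\setminus\{j\}$ and let $\xi'$
be the restriction of $\xi$ to $A'$. Taking the inner product of $w_{A,\xi}$ with
$(I-P_{A'})x_j$ gives
\begin{equation}\label{eq:schur}
  \bigl\{(X_A^TX_A)^{-1}\xi\bigr\}_j=\frac{\xi_j-x_j^Tw_{A',\xi'}}{\|(I-P_{A'})x_j\|^2}.
\end{equation}
By \eqref{eq:pc} this has the sign of $\xi_j$. On each piece of the path
$\hat\beta_A=(X_A^TX_A)^{-1}(X_A^Ty-\lambda\xi)$, so every active coefficient
grows in absolute value as $\lambda$ decreases. Hence there is $e_j(y)\ge0$ such
that $\hat\beta_j(\lambda)\ne0$ exactly when $\lambda<e_j(y)$, and the sign of
$\hat\beta_j$ does not change.

The function $e_j$ is lower semicontinuous, because $\hat\beta$ is continuous.
Suppose that $y_m\to y$ and $\liminf_m e_j(y_m)\ge e>e_j(y)$. Passing to the limit in
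\eqref{eq:kkt} gives $|x_j^Tr_\lambda(y)|=\lambda$ for all
$\lambda\in(e_j(y),e)$, although $j$ is inactive there. This is impossible, since
by \eqref{eq:piece} and \eqref{eq:pc} the slope of $x_j^Tr_\lambda$ on any such piece is less than
one in absolute value. So $e_j$ is continuous.

\emph{Step 2: a finite family.} Order the variables by decreasing $e_j$, breaking
ties arbitrarily. Let $A_k$ consist of the first $k$ variables, and let $\xi_j$ be
the sign with which $j$ enters, chosen arbitrarily if $e_j=0$. For $0\le k<p$ let
$\ell_k$ be the $(k+1)$st largest entry time, and put $\ell_p=0$. Write $\muh_{(k)}$
and $r_{(k)}$ for the fit and residual at $\lambda=\ell_k$. By Step 1 they are
continuous in $y$. Define
\[
  V_k=\{u:\ \xi_jx_j^Tu\text{ has the same value for all }j\in A_{k+1}\}\quad(k<p),
  \qquad V_p=\{u:X^Tu=0\}.
\]
By \eqref{eq:kkt} and continuity of the path,
\begin{equation}\label{eq:nest}
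  \muh_{(k)}\in\spn X_{A_k},\qquad r_{(l)}\in V_k\quad\text{for all }l\ge k .
\end{equation}
The space $V_k$ has codimension $k$ and meets $\spn X_{A_k}$ only at $0$. This is
clear for $k=p$ and for $k=0$. Otherwise, a vector in the intersection equals $h\,w_{A_k,\xi}$,
where $h$ is the common value, and then \eqref{eq:pc} for the $(k+1)$st variable
forces $h=0$. Therefore $r_{(k)}=Q_ky$, where $Q_k$ is the oblique projection on
$V_k$ along $\spn X_{A_k}$. There are finitely many possible matrices $Q_k$, so the
continuous map $r_{(k)}$ is Lipschitz.

For almost every $y$ the entry times are positive and distinct. Indeed, $e_j=0$
means that the $j$th least squares coefficient vanishes. If $e_j=e_l>0$ and $A$
is the set of variables with larger entry times, then \eqref{eq:kkt} and
\eqref{eq:piece} give
\[
  \frac{x_j^T(I-P_A)y}{\xi_j-x_j^Tw_{A,\xi}}=\frac{x_l^T(I-P_A)y}{\xi_l-x_l^Tw_{A,\xi}},
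\]
which confines $y$ to a hyperplane. Outside finitely many hyperplanes, then, the
order and the signs are locally constant. There $r_{(k)}$ has Jacobian $Q_k$, and
$\muh_{(k)}$ has divergence $\tr(I-Q_k)=k$. Among the values of $\lambda$ with $k$
active variables, the training error is smallest at $\ell_k$, and by \eqref{eq:piece} only there if
$k\ge1$. So the tuned lasso is the member of
$\{\muh_{(0)},\dots,\muh_{(p)}\}$ that minimizes $C_{(k)}=\|r_{(k)}\|^2+2k-n$, and its
divergence estimate is $k$. Ties have probability zero, since
$\|r_{(k)}\|^2-\|r_{(l)}\|^2$ is homogeneous of degree two and so equals
$2(l-k)\ne0$ at most once on each ray.

\emph{Step 3: the sign.} Let $k<l$ and put $h=\muh_{(l)}-\muh_{(k)}=r_{(k)}-r_{(l)}$.
By \eqref{eq:nest}, $Q_kh=h$. Since $A_k\subset A_l$, we also have $Q_lh=0$.
Using $\nabla C_{(k)}=2Q_k^Tr_{(k)}$, we obtain
\[
  (\nabla C_{(k)}-\nabla C_{(l)})^Th=2r_{(k)}^T(r_{(k)}-r_{(l)})\ge0,
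\]
because $\|r_{(l)}\|\le\|r_{(k)}\|$. Lemma~\ref{lem:pair} now applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{apdx:main}

We first compute the limit of $\edf$ for designs of the form \eqref{eq:design}.
For a null coordinate $z\sim\mathcal N(0,1)$ under soft thresholding at $t$, the
contributions to $C_\lambda$ and to $Z^T\muh_\lambda-d_\lambda$ are
\[
  c_t(z)=\min(z^2,t^2)+2\cdot\one\{|z|>t\}-1,\qquad
  \delta_t(z)=|z|(|z|-t)_+-\one\{|z|>t\}.
\]
By Stein's identity, $\E\delta_t=0$ and $\E c_t=\rho(t)$, where
$\rho(t)=\E(|z|-t)_+^2$. The function $\rho$ is convex and decreases from $1$ to
$0$, with $\rho'(0)=-4\phi(0)$ and $0\le\rho''\le2$.

\begin{lemma}\label{lem:limit}
In \eqref{eq:design}, fix an invertible $X_0$, a vector $\mu_0$ and positive
$\alpha_g,\kappa_g$. Suppose that
\[
  \mathcal R(\lambda)=\|r(\lambda)\|^2+\sum_{g=1}^2\alpha_g\rho(\kappa_g\lambda)
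\]
attains its minimum over $[0,\infty]$ at exactly two points
$\lambda_1,\lambda_2\in(0,\infty)$, and that at both points the inequalities in
\eqref{eq:kkt} for the noiseless block are strict for its inactive variables. Let
$P_k$ project on the active columns of $X_0$ at $\lambda_k$, and suppose that
$P_1\mu_0\ne P_2\mu_0$. Put
$\Delta c_g=c_{\kappa_g\lambda_1}-c_{\kappa_g\lambda_2}$ and
$\Delta\delta_g=\delta_{\kappa_g\lambda_1}-\delta_{\kappa_g\lambda_2}$, and define
\begin{align*}
  T&=\{(P_2-P_1)\mu_0\}^T\{f(\lambda_2)-f(\lambda_1)\}
     -\frac12\sum_g\alpha_g\E(\Delta c_g\,\Delta\delta_g),\\
  \tau^2&=4\|(P_2-P_1)\mu_0\|^2+\sum_g\alpha_g\operatorname{var}(\Delta c_g).
\end{align*}
Then $N^{-1/2}\edf\to2T/(\tau\sqrt{2\pi})$ as $N\to\infty$.
\end{lemma}

\begin{proof}
Define the processes
\[
  G_N(\lambda)=N^{-1/2}\{C_\lambda-N\mathcal R(\lambda)\},\qquad
  D_N(\lambda)=N^{-1/2}(Z^T\muh_\lambda-d_\lambda),
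\]
so that $N^{-1/2}\edf=\E D_N(\hat\lambda)$. The lasso problem separates over the
blocks of \eqref{eq:design}, so each process is a sum of three independent parts.

\emph{The signal block.} Let $Z_0$ be the noise in the first three coordinates.
The fit in this block is $\sqrt N$ times the lasso fit for design $X_0$ and
response $\mu_0+Z_0/\sqrt N$, at the same $\lambda$. Fits and residuals are
$1$-Lipschitz, and $\|f(\lambda)\|,\|r(\lambda)\|\le\|\mu_0\|$. So the
contributions of this block to $G_N$ and $D_N$ are bounded by a constant times
$1+\|Z_0\|^2$, uniformly in $\lambda$ and $N\ge1$. Its contribution to $D_N$ is
$Z_0^Tf(\lambda)+o_P(1)$, uniformly in $\lambda$. By the strict inequalities, the
signed active set is constant when the response and the penalty are near
$(\mu_0,\lambda_k)$. So \eqref{eq:piece} shows that its contribution to $G_N$ is
$2Z_0^T(I-P_k)\mu_0+o_P(1)$, uniformly for $\lambda$ near $\lambda_k$.

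\emph{The null blocks.} Up to $O(N^{-1/2})$, their contributions are the empirical
processes of $c_{\kappa_g\lambda}$ and $\delta_{\kappa_g\lambda}$, multiplied by
$(m_g/N)^{1/2}$. Each of the families $\min(z^2,t^2)$, $\one\{|z|>t\}$ and
$|z|(|z|-t)_+$ is monotone and right-continuous in $t$, and has envelope $1+z^2$. Its
subgraphs are nested, so it is a pointwise measurable VC-subgraph class. Such a
class, with a square integrable envelope, is Donsker, and the supremum of its
empirical process is bounded in $L^2$ uniformly in the sample size
\citep[Theorems 2.5.2, 2.6.7 and 2.14.1]{vdVW1996}. All three families are
continuous in $t$ as elements of $L^2$.

Together, these facts give the following.
\begin{enumerate}
\item[(i)] $\sup_\lambda|G_N|$ and $\sup_\lambda|D_N|$ are bounded in $L^2$.
\item[(ii)] If $\tilde\lambda_N\to\lambda_k$ in probability, then
$G_N(\tilde\lambda_N)-G_N(\lambda_k)$ and $D_N(\tilde\lambda_N)-D_N(\lambda_k)$
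tend to zero in probability.
\item[(iii)] The vector $(G_N(\lambda_k),D_N(\lambda_k))_{k=1,2}$ converges in
distribution to a centered normal vector $(G_k,D_k)_{k=1,2}$, with
$\operatorname{var}(G_1-G_2)=\tau^2>0$ and
$\operatorname{cov}(G_1-G_2,D_1-D_2)=-2T$.
\end{enumerate}

\emph{The selection.} Optimality of $\hat\lambda$ gives
\begin{equation}\label{eq:basic}
  \sqrt N\{\mathcal R(\hat\lambda)-\min\mathcal R\}+G_N(\hat\lambda)\le\min_kG_N(\lambda_k).
\end{equation}
By (i), $\mathcal R(\hat\lambda)\to\min\mathcal R$ in probability. Let $\lambda_{\hat k}$ be the
nearer of the two minimizers to $\hat\lambda$. Since $\mathcal R$ is continuous on the
compact set $[0,\infty]$, we have $\hat\lambda-\lambda_{\hat k}\to0$ in probability.
By (ii) and \eqref{eq:basic},
$G_N(\lambda_{\hat k})\le\min_kG_N(\lambda_k)+o_P(1)$. As $G_1-G_2$ has a
continuous distribution, $\hat k$ minimizes $G_N(\lambda_k)$ with probability
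tending to one. So (ii) and (iii) show that $D_N(\hat\lambda)$ converges in
distribution to $D_2+(D_1-D_2)\one\{G_1<G_2\}$. The expectations converge by (i),
and the limit has expectation
\[
  \frac{\operatorname{cov}(D_1-D_2,G_1-G_2)}{\tau^2}\,
  \E\bigl[(G_1-G_2)\one\{G_1<G_2\}\bigr]=\frac{2T}{\tau\sqrt{2\pi}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that for small $\eps$ and a suitable $\nu\in[399,401]$, the parameters
\eqref{eq:block} and \eqref{eq:param} satisfy the hypotheses of
Lemma~\ref{lem:limit}, with $T<0$. All limits in Steps 1--3 are as $\eps\to0$.

\emph{Step 1: the noiseless path.} For a residual $r=(\eps\lambda,u)$ we have
\[
  x_0^Tr=\lambda,\qquad
  x_1^Tr=\lambda+\eps(a_1^Tu+4\lambda),\qquad
  x_2^Tr=\lambda+\eps(a_2^Tu-5\lambda).
\]
The inequalities in \eqref{eq:kkt} therefore read
\begin{equation}\label{eq:window}
  -(2/\eps+4)\lambda\le a_1^Tu\le-4\lambda,\qquad
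  -(2/\eps-5)\lambda\le a_2^Tu\le5\lambda,
\end{equation}
and a positive coefficient requires equality in the corresponding upper bound.
The vector $(87,-221)$ has inner product $-63$ with $a_1$ and $87$ with $a_2$, and
its squared length is $56410$. For the values in \eqref{eq:table}, the pair
$(a_1^Tu,a_2^Tu)$ is thus
\[
  (-4\lambda,\ 137.4-3.2\lambda)\ \text{ on I},\qquad
  (-4\lambda,\ 5\lambda)\ \text{ on II},\qquad
  (4\lambda-132.6,\ 5\lambda)\ \text{ on III}.
\]
For small $\eps$, \eqref{eq:window} holds on each piece, and strictly for the
inactive variable in the interior of I and III. Also $\gamma_1,\gamma_2\ge0$.
Matching the first coordinate of the fit gives the coefficient of $x_0$ as
\[
  \eps(\eps^{-4}-\eps\lambda)-(\eps^{-1}+4)\gamma_1-(\eps^{-1}-5)\gamma_2
  =\eps^{-3}-O(\eps^{-2})>0\qquad(\lambda\le\eps^{-1}).
\]
So \eqref{eq:kkt} holds, and \eqref{eq:table} is the lasso path. The stated values
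of $\|u\|^2$ follow from $56410-63^2=52441$, from $56410-87^2=48841$, and from
$u=\lambda(5,-40/3)$ on piece II.

\emph{Step 2: two global minima.} Put $\bar{\mathcal R}=\mathcal R-\alpha_1$. The properties of $\rho$
give
\begin{equation}\label{eq:linear}
  0\le\alpha_1\{\rho(\eps\lambda)-1\}+2\nu\lambda\le\alpha_1\eps^2\lambda^2=O(\eps\lambda^2).
\end{equation}
The term $\alpha_2\rho(\lambda/\sqrt\eps)$ is nonnegative. It tends to zero,
together with its derivative, uniformly on compact subsets of $(0,\infty)$. So on
pieces I and III respectively, $\bar{\mathcal R}$ is bounded below by
\[
  q_{\mathrm I}(\lambda)=52441+16\lambda^2-2\nu\lambda,\qquad
  q_{\mathrm{III}}(\lambda)=48841+25\lambda^2-2\nu\lambda .
\]
It converges to these functions locally uniformly in $\lambda>0$, and uniformly in
$\nu\in[399,401]$. The quadratics are minimized at $\nu/16$ and $\nu/25$, which lie
in the interiors of the two pieces, since $401/25<663/40<687/41<399/16$.

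On each of these pieces $\bar{\mathcal R}$ is strictly convex, so it has a unique minimizer
there. Call these $\lambda_1$ and $\lambda_2$. They converge to $\nu/16$ and $\nu/25$,
and
\[
  \bar{\mathcal R}(\lambda_1)-\bar{\mathcal R}(\lambda_2)\longrightarrow3600-\frac{9\nu^2}{400},
\]
uniformly in $\nu$. The left side is continuous in $\nu$, and the right side
changes sign at $400$. So for small $\eps$ we can choose $\nu=\nu_\eps\to400$ with
$\bar{\mathcal R}(\lambda_1)=\bar{\mathcal R}(\lambda_2)$. With this choice,
$\lambda_1\to25$, $\lambda_2\to16$, and the common value tends to $42441$.

We check that $\bar{\mathcal R}$ is strictly larger on the rest of $[0,\infty]$ when $\eps$ is small.
\begin{itemize}
\item On piece II its derivative is at least $\frac{3650}9\lambda-2\nu-o(1)>0$. So it is at
least $\bar{\mathcal R}(663/40)$, which exceeds $\bar{\mathcal R}(\lambda_2)$.
\item For $\lambda\le67\eps$, \eqref{eq:linear} gives
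$\bar{\mathcal R}\ge-134\nu\eps+\alpha_2\rho(67\sqrt\eps)\to50000$.
\item For $\lambda\ge\eps^{-1}$, monotonicity of the training error gives
$\bar{\mathcal R}\ge16\eps^{-2}-\alpha_1\to\infty$.
\end{itemize}
Hence $\lambda_1$ and $\lambda_2$ are the only minimizers of $\mathcal R$.

\emph{Step 3: the sign of $T$.} The active columns at $\lambda_k$ span the same
space as $(1,0,0)$ and $(0,a_k)$. Therefore
\[
  (P_2-P_1)\mu_0=(0,\ 87a_2+63a_1)\ne0 .
\]
By \eqref{eq:table}, the last two coordinates of $f(\lambda_2)-f(\lambda_1)$ are
\[
  (87-5\lambda_2)a_2-(4\lambda_1-63)a_1\longrightarrow7a_2-37a_1 .
\]
So the first term of $T$ tends to
$609-2331+\frac45(441-3219)=-3944.4$.

For the first null group, let $B$ be the event
$\eps\lambda_2<|z|\le\eps\lambda_1$, which has probability
$2\phi(0)\eps(\lambda_1-\lambda_2)+O(\eps^3)$. From the definitions,
\[
  |\Delta c_1+2\cdot\one_B|\le\eps^2\lambda_1^2,\qquad
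  |\Delta\delta_1-\one_B|\le\eps\lambda_1|z| .
\]
It follows that $\E(\Delta c_1\Delta\delta_1)=-2\Pr(B)+O(\eps^3)$, and hence
\[
  -\tfrac12\alpha_1\E(\Delta c_1\Delta\delta_1)=\nu(\lambda_1-\lambda_2)+o(1)\longrightarrow3600 .
\]
For the second group, $\Delta c_2$ and $\Delta\delta_2$ vanish when
$|z|\le\lambda_2/\sqrt\eps$, and both are bounded in absolute value by $2+z^2$. So
its term tends to zero. Altogether $T\to-344.4$, as in \eqref{eq:sign}.

\emph{Step 4: conclusion.} Fix $\eps$ so small that Steps 1 and 2 apply and $T<0$.
Given $p$, put $N=p/(\alpha_1+\alpha_2)$, $m_1=\lfloor\alpha_1N\rfloor$ and
$m_2=p-3-m_1$. The design \eqref{eq:design} is invertible, and
$\|\mu\|^2=N\|\mu_0\|^2=O(p)$. By Lemma~\ref{lem:limit}, $\edf/\sqrt p$ converges
to a negative constant as $p\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}
\label{apdx:bound}

\begin{proof}
Let $\lambda'\le\lambda$. The residual $r_{\lambda'}$ belongs to the convex set on
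which $r_\lambda$ is the projection of $y$. So
$\muh_\lambda^T(r_{\lambda'}-r_\lambda)\le0$, which is equivalent to
\begin{equation}\label{eq:incr}
  \|\muh_\lambda-\muh_{\lambda'}\|^2\le\|\muh_{\lambda'}\|^2-\|\muh_\lambda\|^2 .
\end{equation}
The function $\lambda\mapsto\E\|\muh_\lambda\|^2$ is continuous and nonincreasing.
It is at most $J$ at $0$ and vanishes at $\infty$, where we put $\muh_\infty=0$.
Choose $0=t_0<\dots<t_J=\infty$ so that it falls by at most one between
consecutive points, and define
\[
  Y_j=\inf_{t_{j-1}\le\lambda\le t_j}\|\muh_\lambda-\mu\|,\qquad j=1,\dots,J .
\]
By \eqref{eq:incr} and Jensen's inequality,
$\E Y_j\ge\E\|\muh_{t_{j-1}}-\mu\|-1$.

A $1$-Lipschitz function of $Z$ has variance at most one and is sub-Gaussian with
variance factor one \citep[Theorems 3.20 and 5.5]{BLM2013}. The first fact gives
$\E\|\muh_{t_{j-1}}-\mu\|\ge\sqrt{R^*}-1$. The second applies to each $Y_j$, and gives
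\[
  \E\min_jY_j\ge\min_j\E Y_j-\sqrt{2\log J}\ge\sqrt{R^*}-2-\sqrt{2\log J}.
\]
The first claim follows from Jensen's inequality and the bound
$(x-h)_+^2\ge x^2-2hx$ for $x,h\ge0$. The second claim follows from the first,
since $2\edf\ge\E\|\muh_{\hat\lambda}-\mu\|^2-R^*$ by \eqref{eq:oracle}.
\end{proof}

\end{document}
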